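# The correct form of Schlosser's $A_r$ ${}_6\psi_6$ summation, with multilateral extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlosser stated an $A_r$ extension of Bailey's ${}_6\psi_6$ summation in 2006. We show that it is false for every $r\ge2$ and prove a corrected theorem. The product needs an additional term, which vanishes when the variables lie in one fibre of an explicit elliptic function. For unrestricted variables we obtain two product formulas for alternating sums of $r+1$ of Schlosser's series. We also prove a multilateral extension of the Kajihara–Noumi duality, an ${}_8\psi_8$ transformation for Schlosser's series with two more parameters, and a nonterminating extension of his ${}_8\phi_7$ summation.

## 1. The series and the known results

Let $0<|q|<1$. Write $(c)_\infty=\prod_{n\ge0}(1-cq^n)$, $(c)_n=(c)_\infty/(cq^n)_\infty$ and $\theta(c)=(c,q/c)_\infty$. Several arguments denote a product, and $cz^\pm$ stands for the pair $cz,\,c/z$. For tuples of any length put
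$$\Delta(x)=\prod_{i<l}(x_l-x_i),\qquad \Delta_\theta(x)=\prod_{i<l}x_l\,\theta(x_i/x_l),\qquad \langle k\rangle=\sum_i k_i .$$
Two numbers are *congruent* if their ratio lies in $q^{\mathbb Z}$. A meromorphic function $f$ on $\mathbb C^*$ is *elliptic* if $f(qz)=f(z)$.

Fix $r\ge1$. Unless a range is shown, $i,i'$ run over $1,\dots,r$ and $j,j'$ over $1,\dots,r+1$. For nonzero $\alpha_j,\beta_j,u,x_i$ put
$$A=\prod_j\alpha_j,\quad B=\prod_j\beta_j,\quad X=\prod_ix_i,\quad w=\frac{B}{q^rA},\quad v=\frac uw,\quad a=\frac{uAX}{q}=\frac{vBX}{q^{r+1}},$$
and assume $|w|<1$. Note that $a$ depends on $x$. For $k\in\mathbb Z^r$ and $N=\langle k\rangle$ let
$$T_k(x)=\frac{1-aq^{2N}}{1-a}\,\frac{\Delta(xq^k)}{\Delta(x)}\prod_{i,j}\frac{(\alpha_jx_i)_{k_i}}{(\beta_jx_i)_{k_i}}\prod_i\frac{(u/x_i)_{N-k_i}}{(v/x_i)_{N-k_i}}\;\gamma_N\,w^N,\qquad \gamma_N=\prod_j\frac{(v\beta_j/q)_N}{(u\alpha_j)_N}.\tag{1}$$
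Define $S(x)=\sum_{k\in\mathbb Z^r}T_k(x)$ and
$$\Pi(x)=\frac{(aq,q/a)_\infty\prod_{j,j'}(\beta_j/\alpha_{j'})_\infty\prod_{i,i'}(qx_i/x_{i'})_\infty\prod_i(u/x_i,qx_i/v)_\infty}{(w)_\infty\prod_j(u\alpha_j,q^2/v\beta_j)_\infty\prod_{i,j}(\beta_jx_i,q/\alpha_jx_i)_\infty}.\tag{2}$$

The main theorem of [S1], Theorem 6.1, asserts that $S=\Pi$. With $C=\prod c_i$ and $E=\prod e_i$, the dictionary to the notation of [S1] is
$$\alpha_i=\frac{c_i}{x_i},\quad\alpha_{r+1}=b,\quad\beta_i=\frac{aq}{e_ix_i},\quad\beta_{r+1}=\frac{aq}d,\quad u=\frac{aq}{bC},\quad v=\frac{dE}{a^r},\quad w=\frac{a^{r+1}q}{bCdE}.$$
The assertion is restated and used in [S2, Proposition 2.7]. I know of no earlier correction. Gustafson's $A_r$ ${}_6\psi_6$ sum [G] concerns a different series and is not affected.

We use three known results.

**(K1) Bailey's sum** [GR, (5.3.1)], which is the case $r=1$. For $|a^2q/bcde|<1$,
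$$\sum_{n\in\mathbb Z}\frac{1-aq^{2n}}{1-a}\frac{(b,c,d,e)_n\,(a^2q/bcde)^n}{(aq/b,aq/c,aq/d,aq/e)_n}=\frac{(q,aq,q/a,aq/bc,aq/bd,aq/be,aq/cd,aq/ce,aq/de)_\infty}{(aq/b,aq/c,aq/d,aq/e,q/b,q/c,q/d,q/e,a^2q/bcde)_\infty}.$$

**(K2) Schlosser's ${}_6\phi_5$ sum** [S1, Corollary 5.1]. If $x_i=q/\beta_i$ for all $i$, then $S(x)=\Pi(x)$. Here the sum is supported on $\mathbb Z_{\ge0}^r$.

**(K3) The duality of Kajihara** [K] **and Kajihara–Noumi** [KN, Theorem 2.2 and Remark 2.4]; see also Rosengren [R]. For $m$-tuples $\mathbf a=(a_h)$, $\mathbf b=(b_h)$ and a tuple $x$ of any length, put
$$\Psi_N(\mathbf a,\mathbf b;x)=\sum_{\langle k\rangle=N}\frac{\Delta(xq^k)}{\Delta(x)}\prod_{i,h}\frac{(a_hx_i)_{k_i}}{(b_hx_i)_{k_i}},$$
summed over integer vectors $k$. If $m=r+s$ with $r,s\ge1$, and $\prod b_h=q^r\prod a_h$, then for every $r$-subset $I\subset\{1,\dots,m\}$,
$$\Psi_N\big(\mathbf a,\mathbf b;(q/b_h)_{h\in I}\big)=\Psi_N\big(1/\mathbf a,q/\mathbf b;(b_h)_{h\notin I}\big).$$
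Both sides are finite sums over nonnegative indices.

For $r\ge2$, the strongest valid results I know for series of type (1) are unilateral. They are (K2), the terminating ${}_8\phi_7$ sum from which it follows [S1, Theorem 4.1], and the elliptic version of that terminating sum due to Rosengren and Schlosser [RS].

## 2. New results

**Theorem 1.** For every $r\ge2$, $S\ne\Pi$ on a dense open subset of the parameter domain $|w|<1$.

To state the correction, put $\alpha_0=q/v$ and $\beta_0=q/u$, and assume:

**(G)** The numbers $\alpha_0,\dots,\alpha_{r+1},\beta_0,\dots,\beta_{r+1}$ are pairwise incongruent.

Define
$$P(z)=z^r\prod_{j=0}^{r+1}\frac{\theta(\beta_jz)}{\theta(\alpha_jz)},\qquad M(x)=(1-a)\Delta(x)\prod_i\prod_{j=0}^{r+1}\frac{(\beta_jx_i)_\infty}{(\alpha_jx_i)_\infty},\qquad c_0=\frac{(q)_\infty^r\prod_{j,j'}(\beta_j/\alpha_{j'})_\infty}{(w)_\infty\prod_j(u\alpha_j,q^2/v\beta_j)_\infty}.$$
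The function $P$ is elliptic of order $r+2$. Regard $\hat S=MS$ and $\hat\Pi=M\Pi$ as meromorphic functions of $x$, with $\alpha,\beta,u$ fixed.

**Theorem 2 (main theorem).** Assume (G).

(a) The function $\hat S$ is elliptic in each $x_i$, and
$$\hat S(x)=\hat\Pi(x)+\sum_{1\le i<l\le r}(-1)^{i+l}\big(P(x_i)-P(x_l)\big)\,\Omega(x\setminus\{x_i,x_l\}),\tag{3}$$
where $\Omega(x_3,\dots,x_r)=\lim_{z\to v}\hat S(u,z,x_3,\dots,x_r)/P(z)$.

(b) For independent variables $x_0,\dots,x_r$, let $x^{(\nu)}$ be the tuple with $x_\nu$ omitted, and put
$$R=-\frac{uAc_0}{q}\,\frac{\Delta_\theta(x_0,\dots,x_r)}{\prod_{\nu=0}^r\prod_j\theta(\alpha_jx_\nu)}.$$
Then
$$\sum_{\nu=0}^r(-1)^\nu\hat S(x^{(\nu)})=R\;\theta(Ax_0\cdots x_r)\prod_j\theta(u\alpha_j),\tag{4}$$
$$\sum_{\nu=0}^r(-1)^\nu P(x_\nu)\hat S(x^{(\nu)})=R\;\theta(wAx_0\cdots x_r)\,v^r\prod_j\theta(v\beta_j)\prod_{\nu=0}^r\frac{\theta(u/x_\nu)}{\theta(v/x_\nu)}.\tag{5}$$

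**Corollary 3.** Assume (G), $(1-a)\Delta(x)\neq0$, and $P(x_i)\in\mathbb C^*$ for all $i$. If
$$P(x_1)=\dots=P(x_r),\tag{6}$$
then $S(x)=\Pi(x)$. For $r=2$ and generic $\alpha,\beta,u$, condition (6) is also necessary.

Up to a common rescaling, (K2) has $2r+2$ free parameters. Corollary 3 has $2r+3$, and its sum runs over all of $\mathbb Z^r$. It gives (K2) as the common value in (6) tends to $0$. Formulas (4) and (5) have $3r+3$ free parameters, one more than the assertion in [S1]. I do not obtain a closed form for $\Omega$, and I do not claim that (6) is necessary when $r\ge3$.

The same fibre condition extends (K3) to multilateral series.

**Theorem 4 (multilateral duality).** Let $m=r+s$ with $r,s\ge1$. Let $a_1,\dots,a_m,b_1,\dots,b_m$ be pairwise incongruent, with $\prod b_h=q^r\prod a_h$. Let $p\in\mathbb C^*$, and let $x_1,\dots,x_r,1/y_1,\dots,1/y_s$ be pairwise incongruent solutions of
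$$z^r\prod_h\frac{\theta(b_hz)}{\theta(a_hz)}=p.$$
Choose the representatives so that $\prod y_l=X\prod a_h$, as is possible by Abel's theorem. Then
$$\lambda=\frac{\prod_i\theta(b_hx_i)\prod_l\theta(b_h/y_l)}{\prod_{h'}\theta(b_h/a_{h'})}$$
is independent of $h$, and for every $N\in\mathbb Z$,
$$\Psi_N(\mathbf a,\mathbf b;x)=\kappa\,\Psi_N(1/\mathbf a,q/\mathbf b;y),\tag{7}$$
where
$$\kappa=\lambda^s\,\frac{\prod_{h,h'}(b_h/a_{h'})_\infty}{\prod_{h,l}\theta(b_h/y_l)}\,\frac{H(1/\mathbf a,q/\mathbf b;y)}{H(\mathbf a,\mathbf b;x)},\qquad H(\mathbf a,\mathbf b;x)=\frac{\prod_{i,h}(b_hx_i,q/a_hx_i)_\infty}{\prod_{i,i'}(qx_i/x_{i'})_\infty}.$$

Next we insert two more parameters into Schlosser's series.

**Theorem 5 (an $A_r$ ${}_8\psi_8$ transformation).** Assume the hypotheses of Theorem 4 with $s=2$, $\mathbf a=(\alpha_0,\dots,\alpha_{r+1})$ and $\mathbf b=(\beta_0,\dots,\beta_{r+1})$, so that $y_1y_2=aq^2/uv$. Assume $a\ne1$ and put $\rho=y_1/y_2$. For generic $f,g$ such that $\zeta=aq/fg$ satisfies $|\zeta|<1$,
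$$\begin{aligned}\sum_{k\in\mathbb Z^r}T_k(x)\frac{(f,g)_{\langle k\rangle}\,\zeta^{\langle k\rangle}}{(aq/f,aq/g)_{\langle k\rangle}}
&=\kappa\,\frac{(q,aq,q/a,qw,\zeta)_\infty}{(aq/f,aq/g,q/f,q/g,w\zeta)_\infty}\prod_{l=1}^2\frac{(uy_l/f,uy_l/g)_\infty}{(uy_l,q^2/vy_l)_\infty}\\
&\quad\times\sum_{n\in\mathbb Z}\frac{1-\rho q^{2n}}{1-\rho}\frac{(qf/uy_2,qg/uy_2)_n}{(uy_1/f,uy_1/g)_n}\prod_j\frac{(y_1/\alpha_j,\beta_j/y_2)_n}{(qy_1/\beta_j,q\alpha_j/y_2)_n}\,\zeta^n .\end{aligned}\tag{8}$$

At $\zeta=1$ the left side is $S(x)$. The last theorem needs no fibre condition and no restriction on $|w|$.

**Theorem 6 (a nonterminating $A_r$ ${}_8\phi_7$ sum).** Let $\alpha_j,\beta_j,z$ be generic. For $1\le\nu\le r+1$ let
$$\Phi_\nu=\sum_{k\in\mathbb Z_{\ge0}^r}T_k(x)\frac{(\beta_\nu z^\pm)_{\langle k\rangle}}{(q\beta_\nu z^\pm/w)_{\langle k\rangle}}\Big(\frac qw\Big)^{\langle k\rangle},\qquad\text{with } x=(q/\beta_j)_{j\ne\nu},\quad u=q\beta_\nu .$$
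Then
$$\sum_{\nu=1}^{r+1}\frac{(q\beta_\nu z^\pm/w)_\infty\prod_j(q\alpha_j\beta_\nu^\pm)_\infty}{(q\beta_\nu^2/w,\beta_\nu z^\pm)_\infty\prod_{j\ne\nu}(\beta_j\beta_\nu^\pm)_\infty}\,\Phi_\nu=(q/w)_\infty\prod_j\frac{(q\alpha_jz^\pm)_\infty}{(\beta_jz^\pm)_\infty}.\tag{9}$$

If $q\alpha_i/\beta_i=q^{-n_i}$ with $n_i\in\mathbb Z_{\ge0}$ for $i\le r$, only the term $\nu=r+1$ survives, and (9) becomes [S1, Theorem 4.1].

**Credit for methods.** Determining a multilateral sum from its quasi-periodicity and its unilateral specializations is Aomoto's method; see Ito and Forrester [IF]. The partial fraction identity (15) is a standard tool in Milne's theory of $A_r$ series. The interchange of sums in Section 6 follows Andrews' well-poised Bailey lemma [A].

## 3. Convergence and the proof of Theorem 1

With $\epsilon_n=(-1)^nq^{-n(n-1)/2}$, we have for all $n\in\mathbb Z$
$$\theta(cq^n)=\epsilon_nc^{-n}\theta(c),\qquad(q^{1-n}/c)_\infty=\epsilon_nc^{-n}(c)_n(q/c)_\infty,\qquad\frac{(c)_{-n}}{(d)_{-n}}=\frac{(q/d)_n}{(q/c)_n}\Big(\frac dc\Big)^n.\tag{10}$$
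Write $n^+=\max(n,0)$ and $n^-=\max(-n,0)$. If $(q/c,d)_\infty\ne0$, then (10) gives, locally uniformly in $c$ and $d$,
$$(c)_n/(d)_n=O\big(|d/c|^{n^-}\big).\tag{11}$$
Call a parameter point *regular* if $(1-a)\Delta(x)\ne0$ and every quotient $(c)_n/(d)_n$ in (1) has $(q/c,d)_\infty\ne0$. The regular set is connected, being the complement of an analytic hypersurface in a connected domain.

**Lemma 7.** The series $S$ converges absolutely and locally uniformly on the regular set.

*Proof.* By symmetry assume $k_1\ge\dots\ge k_r$. Use (11) and the bounds
$$1-aq^{2N}=O(|q|^{-2N^-}),\qquad\Delta(xq^k)=O\big(|q|^{\sum(i-1)k_i}\big).$$
They give $(1-a)\Delta(x)T_k=O(|w|^{e}|q|^{d})$, where
$$e=\sum_i\big(k_i^++N^--(k_i-N)^+\big),\qquad d=\sum_i\big((i-1)k_i^++(r+1-i)k_i^-\big)-N^-.$$

- If $N\ge0$, then $e=\sum_i\min(k_i^+,N)\ge N$ and $d\ge\sum_{i>1}|k_i|$.
- If $N<0$, then $e=\sum_i\min(k_i^-,|N|)\ge|N|$ and $d=\sum_i(ik_i^++(r-i)k_i^-)\ge\sum_{i<r}|k_i|$.

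Since $N$ and any $r-1$ coordinates determine $k$, the majorant is summable. ∎

**Proof of Theorem 1.** In the notation of [S1], take $a,c_i,e_i,x_i$ generic subject to
$$C=a,\qquad E=a^{r-1}.$$
Equivalently, $u\alpha_{r+1}=v\beta_{r+1}=q$. The parameters $b,d$ remain free, and $w=aq/bd$.

Now $\gamma_N$ contains the factor $(1)_N/(q)_N$, which vanishes for $N\ne0$. For $N=0$, (10) gives
$$\prod_i\frac{(\alpha_{r+1}x_i)_{k_i}\,(u/x_i)_{-k_i}}{(\beta_{r+1}x_i)_{k_i}\,(v/x_i)_{-k_i}}=w^{-N}=1 .$$
Hence
$$S=\sum_{\langle k\rangle=0}\frac{\Delta(xq^k)}{\Delta(x)}\prod_{i,i'}\frac{(c_{i'}x_i/x_{i'})_{k_i}}{(aqx_i/e_{i'}x_{i'})_{k_i}},$$
which is **independent of $b$ and $d$**. On the other hand, (2) is a nonzero factor independent of $b,d$, multiplied by
$$\prod_i\frac{(aq/be_ix_i,\ aqx_i/c_id)_\infty}{(qc_i/bx_i,\ qe_ix_i/d)_\infty}.$$
For $r=1$ this product equals $1$. For $r\ge2$ the number $c_1e_1/a$ is generic, so the product vanishes at the regular point $b=aq/e_1x_1$ but not for generic $b$ nearby. Taking $|d|$ large ensures $|w|<1$, and also the convergence condition as printed in [S1].

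Thus $S-\Pi$ is a nonzero holomorphic function on the connected regular set. ∎

The proof in [S1] requires analyticity at $1/e_1=0$. For $r\ge2$ the factors $1/(dE/a^rx_i)_{N-k_i}$ have poles accumulating at that point. This is the gap.

## 4. Proof of Theorem 2

### Step 1. Ellipticity

Assume that no $x_i$ is a zero or pole of $P$. Put $\mathcal A(t)=\prod_j(1-\alpha_jt)$, $\mathcal B(t)=\prod_j(1-\beta_jt/q)$, and
$$\omega_N(t)=w^N\frac{(q^{1-N}t/u)_\infty}{(q^{1-N}t/v)_\infty}\prod_j\frac{(\beta_jt)_\infty}{(\alpha_jt)_\infty},\qquad W_N(z)=\gamma_N\Delta(z)\prod_i\omega_N(z_i).$$
Throughout this step $z=xq^k$. By (10), $MT_k=(1-aq^{2N})W_N(z)$ when $N=\langle k\rangle$. Replacing $x_1$ by $qx_1$ replaces $a$ by $qa$, so
$$\begin{aligned}\hat S(x)&=\sum_N(1-aq^{2N})\sum_{\langle k\rangle=N}W_N(z),\\ \hat S(qx_1,x_2,\dots,x_r)&=\sum_N(1-aq^{2N+1})\sum_{\langle k\rangle=N+1}W_N(z).\end{aligned}\tag{12}$$
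Directly from the definitions,
$$\omega_N(t)\frac{\mathcal A(t)}{1-t/uq^{N-1}}=\omega_N(qt)\frac{\mathcal B(qt)}{1-qt/vq^{N}},\tag{13}$$
$$W_N(z)\frac{\mathcal B(vq^N)}{\prod_i(1-vq^N/z_i)}=W_{N+1}(z)\frac{\mathcal A(uq^N)}{\prod_i(1-uq^N/z_i)}.\tag{14}$$

Let $\mathcal C(\xi)=\prod_j(1-\tau_j\xi)$. Summing all residues of $\mathcal C(\xi)\big/\big(\xi(1-\xi/t)\prod_i(1-\xi/z_i)\big)$ gives
$$1-t\prod_iz_i\prod_j\tau_j-\frac{\mathcal C(t)}{\prod_i(1-t/z_i)}=\sum_i\frac{\mathcal C(z_i)}{(1-z_i/t)\prod_{l\ne i}(1-z_i/z_l)}.\tag{15}$$
Multiply (15) by $W_N(z)$ and sum in two ways:

- over $\langle k\rangle=N$, with $(\mathcal C,t)=(\mathcal A,uq^{N-1})$;
- over $\langle k\rangle=N+1$, with $(\mathcal C,t)=(\mathcal B,vq^N)$.

The quotient $\Delta(z)/\prod_{l\ne i}(1-z_i/z_l)$ is a polynomial free of $z_i$. By (13), the shift $k_i\mapsto k_i+1$ therefore carries the $i$th sum on the first right side to the $i$th sum on the second.

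These sums converge absolutely. Along $x_lq^{\mathbb Z}$, the function $\omega_N(t)$ is $O(1)$ at $0$ and $O(|t|^{-r})$ at $\infty$. So the factor involving $z_i$ is bounded. Each other $z_l$ occurs in the polynomial with exponents between $1$ and $r-1$, so the sum over the indices $k_l$ with $l\ne i$ converges absolutely.

Equating the two left sides and using (14) gives
$$(1-aq^{2N})\sum_{\langle k\rangle=N}W_N(z)-g_N=(1-aq^{2N+1})\sum_{\langle k\rangle=N+1}W_N(z)-g_{N+1},\tag{16}$$
where
$$g_N=\sum_{\langle k\rangle=N}W_N(z)\frac{\mathcal A(uq^{N-1})}{\prod_i(1-uq^{N-1}/z_i)}.$$
The last fraction is $O\big(|q|^{-(r+1)N^-+\sum_i(N-k_i)^-}\big)$. This is $O(|q|^{-2N^-})$, because $\sum_i(N-k_i)=(r-1)N$. Hence the majorant of Lemma 7 shows that $\sum_Ng_N$ converges absolutely.

Summing (16) over $N$ shows that the two series in (12) are equal. Since $\hat S$ is antisymmetric, it is $q$-periodic in every variable.

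### Step 2. A finite-dimensional space

Let $\mathcal E$ be the space of elliptic functions whose poles are simple and congruent to some $1/\alpha_j$, $0\le j\le r+1$. It has dimension $r+2$. Identify $f_1\wedge\dots\wedge f_r\in\Lambda^r\mathcal E$ with the function $\det(f_l(x_i))$.

After multiplication by $\prod_i\prod_{j=0}^{r+1}\theta(\alpha_jx_i)$, every term of $\hat S$ is holomorphic on $(\mathbb C^*)^r$. By the estimate in Lemma 7, the series converges uniformly on products of circles avoiding the zeros and poles of $P$. By the maximum principle it converges locally uniformly everywhere. Together with Step 1, this shows that $\hat S\in\Lambda^r\mathcal E$.

Let $\mathcal E_0\subset\mathcal E$ consist of the functions that vanish at $u$ and have no pole at $v$. Since $P(u)=0$ and $P$ has a pole at $v$,
$$\mathcal E=\mathbb C1\oplus\mathbb CP\oplus\mathcal E_0 .$$
From (2),
$$\hat\Pi(x)=c_0\,\theta(a)\,\Delta_\theta(x)\prod_i\frac{\theta(u/x_i)}{\prod_j\theta(\alpha_jx_i)}.\tag{17}$$
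Under $x_1\mapsto qx_1$ this is multiplied by
$$(-1/a)\cdot(-1)^{r-1}Xx_1^{-r}\cdot(-u/qx_1)\cdot A(-x_1)^{r+1}=1.$$
So $\hat\Pi\in\Lambda^r\mathcal E_0$, and $D=\hat S-\hat\Pi$ lies in $\Lambda^r\mathcal E$.

### Step 3. Two sets of special values

Both $S$ and $\Pi$ are symmetric in $\beta_1,\dots,\beta_{r+1}$. The points $x=(q/\beta_j)_{j\ne\nu}$, $1\le\nu\le r+1$, are regular by (G); there $a=\beta_\nu/\alpha_0$. So (K2) shows that $D$ vanishes at all of them.

Evaluation at the $r+1$ points $q/\beta_j$ defines an isomorphism $\mathcal E/\mathbb CP\to\mathbb C^{r+1}$. Indeed, if $f$ vanishes at these points, then $f/P$ has at most one simple pole up to congruence, and so is constant. The values of $D$ just considered are the coordinates of its image in $\Lambda^r\mathbb C^{r+1}$. Therefore
$$D\ \text{ maps to }0\text{ in }\Lambda^r(\mathcal E/\mathbb CP).\tag{18}$$

Now consider the involution
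$$x_i'=1/x_i,\qquad\alpha_j'=q/\beta_j,\qquad\beta_j'=q/\alpha_j,\qquad u'=q/v .$$
It gives $w'=w$, $v'=q/u$ and $a'=1/a$, and it preserves (G) and the product (2). By (10), the six factors of $T_{-k}$ in (1) equal the corresponding factors of $T'_k$ times the $\langle k\rangle$th powers of
$$q^{-2},\qquad q^{1-r},\qquad q^rw,\qquad w^{1-r},\qquad qw^r,\qquad w^{-2}.$$
These numbers have product $1$, so the involution also preserves $S$.

Hence $S=\Pi$ at the regular points $x=(1/\alpha_j)_{j\ne\nu}$. At such a point $M$ has a simple pole in each variable, so the iterated residue of $D=M(S-\Pi)$ is zero. Taking residues at $1/\alpha_1,\dots,1/\alpha_{r+1}$ defines an isomorphism $\mathcal E/\mathbb C1\to\mathbb C^{r+1}$. Therefore
$$D\ \text{ maps to }0\text{ in }\Lambda^r(\mathcal E/\mathbb C1).\tag{19}$$

### Step 4. Conclusion

Expand $D$ in exterior monomials in $1$, $P$ and a basis of $\mathcal E_0$. By (18) and (19), every monomial that occurs contains both $P$ and $1$. Thus
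$$D=1\wedge P\wedge\Omega\quad\text{with }\Omega\in\Lambda^{r-2}\mathcal E_0,$$
and $D=0$ if $r=1$. Laplace expansion gives (3). To identify $\Omega$, set $x_1=u$ in (3), divide by $P(x_2)$, and let $x_2\to v$. On the right, only the term $(i,l)=(1,2)$ survives. This proves (a).

The left sides of (4) and (5) are $1\wedge\hat S$ and $P\wedge\hat S$. By (a) they equal $1\wedge\hat\Pi$ and $P\wedge\hat\Pi$. These lie in the one-dimensional spaces $\Lambda^{r+1}(\mathbb C1\oplus\mathcal E_0)$ and $\Lambda^{r+1}(\mathbb CP\oplus\mathcal E_0)$, respectively. The right sides are antisymmetric, are elliptic by (10), and have the required zeros and poles. So they lie in the same two spaces.

It remains to compare constants. In (4) set $x_0=u$. In (5) divide by $P(x_0)$ and let $x_0\to v$. In both cases the left side becomes $\hat\Pi(x_1,\dots,x_r)$. So does the right side, by (17), since $\theta(uAX)=-\theta(a)/a$. This proves (b). ∎

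**Proof of Corollary 3.** The hypotheses make $M(x)$ finite and nonzero, so sufficiency follows from (3). For $r=2$, (3) reads $\hat S-\hat\Pi=(P(x_2)-P(x_1))\,\Omega$, with $\Omega$ independent of $x$. By Theorem 1, $\Omega\ne0$ for generic $\alpha,\beta,u$. ∎

## 5. Proof of Theorem 4

In this section write $P(z)=z^r\prod_h\theta(b_hz)/\theta(a_hz)$. The elliptic function
$$Q(z)=\frac{\prod_i\theta(zx_i)\prod_l\theta(z/y_l)}{\prod_h\theta(z/a_h)}$$
has the same divisor as $p-P(1/z)$, so the two are proportional. Since $P(1/b_h)=0$, the value $\lambda=Q(b_h)$ is independent of $h$.

For the moment let $x$ be arbitrary. From the definitions,
$$H\Psi_N=\frac{\prod_{i,h}\theta(a_hx_i)}{(q)_\infty^r\,\Delta_\theta(x)}\sum_{\langle k\rangle=N}\Delta(xq^k)\prod_{i,h}\frac{(b_hx_iq^{k_i})_\infty}{(a_hx_iq^{k_i})_\infty}.\tag{20}$$
Fix $t$ with $|q|<|t|<1$, and put $F(x)=H\sum_N\Psi_Nt^N$. Expanding the Vandermonde determinant gives $(q)_\infty^r\Delta_\theta(x)F(x)=\det(\varphi_n(x_i))$, where $0\le n<r$ and
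$$\varphi_n(z)=\prod_h\theta(a_hz)\sum_{k\in\mathbb Z}(zq^k)^nt^k\prod_h\frac{(b_hzq^k)_\infty}{(a_hzq^k)_\infty}.$$
These series converge absolutely by (11). Each $\varphi_n$ belongs to the $m$-dimensional space $\mathcal T$ of holomorphic functions on $\mathbb C^*$ satisfying
$$\varphi(qz)=\frac{\varphi(z)}{t(-z)^m\prod_h a_h}.$$
So $\Delta_\theta F\in\Lambda^r\mathcal T$, a space of dimension $\binom mr$.

For an $r$-subset $I$, put $b_I=\prod_{h\in I}b_h$ and
$$E_I(x)=\theta(tXb_I/q^r)\prod_{h\notin I}\prod_i\theta(b_hx_i).$$
By (10), $\Delta_\theta E_I\in\Lambda^r\mathcal T$. At $x=(q/b_h)_{h\in I'}$, the function $E_I$ is nonzero exactly when $I'=I$. Hence the $\Delta_\theta E_I$ form a basis, and evaluation at these points gives
$$F(x)=\sum_I\Psi^I(t)\,\frac{\theta(tXb_I/q^r)}{\theta(t)}\,\frac{\prod_{h\in I}\prod_{h'}(b_h/a_{h'})_\infty\ \prod_{h\notin I}\prod_i\theta(b_hx_i)}{\prod_{h\in I,\,h'\notin I}(b_h/b_{h'})_\infty},\tag{21}$$
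where $\Psi^I(t)=\sum_N\Psi_N\big(\mathbf a,\mathbf b;(q/b_h)_{h\in I}\big)t^N$.

Let $F^*(y)$ be the corresponding function for $(1/\mathbf a,q/\mathbf b;y)$. These parameters satisfy the balancing condition with $s$ in place of $r$. Apply (21) to them, index the terms by the complementary sets, and use (K3) and $\prod y_l=X\prod b_h/q^r$. The result is
$$F^*(y)=\sum_I\Psi^I(t)\,\frac{\theta(tXb_I/q^r)}{\theta(t)}\,\frac{\prod_{h\notin I}\prod_{h'}(qa_{h'}/b_h)_\infty\ \prod_{h\in I}\prod_l\theta(b_h/y_l)}{\prod_{h\in I,\,h'\notin I}(b_h/b_{h'})_\infty}.\tag{22}$$
The $I$th term of (21) equals the $I$th term of (22) times
$$\frac{\prod_{h,h'}(b_h/a_{h'})_\infty}{\prod_{h,l}\theta(b_h/y_l)}\prod_{h\notin I}Q(b_h).$$
The last product is $\lambda^s$ for every $I$. Comparing Laurent coefficients in $t$ proves (7). ∎

## 6. Proof of Theorem 5

Let $\mathbf a^N,\mathbf b^N$ be obtained from $\mathbf a,\mathbf b$ by multiplying $\alpha_0$ and $\beta_0$ by $q^{-N}$. By (10),
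$$\sum_{\langle k\rangle=N}T_k=\frac{1-aq^{2N}}{1-a}\,\gamma_N\prod_i\frac{(u/x_i)_N}{(v/x_i)_N}\;\Psi_N(\mathbf a^N,\mathbf b^N;x).$$
This change of parameters multiplies $P$ by a nonzero constant. So Theorem 4 applies with the same $x$ and with $(y_1,y_2q^{-N})$ in place of $y$.

Write the dual series in the form (20), with summation index $(n,N-n)$. By (10), the factors outside the sum differ from their values at $N=0$ as follows.

| Factor | Multiplier |
|---|---|
| $H(\mathbf a,\mathbf b;x)^{-1}\prod_i(u/x_i)_N/(v/x_i)_N$ | $\epsilon_N^{-r}(u^r/X)^N$ |
| $\gamma_N\prod_{h,h'}(b_h/a_{h'})_\infty$ | $\epsilon_N^{r+1}(u^{r+1}A)^{-N}$ |
| $\lambda^2$ | $(vy_2/q)^{2N}$ |
| $\prod_{h,l}\theta(y_l/a_h)/\theta(b_h/y_l)$ | $w^{2N}$ |
| $1/\Delta_\theta(y)$ | $\epsilon_N^{-1}(qy_1/y_2)^N$ |

The multipliers have product $w^N$, because $uAX=aq$ and $y_1y_2=aq^2/uv$. Hence
$$\sum_{\langle k\rangle=N}T_k=\kappa\,\frac{1-aq^{2N}}{1-a}\,w^N\sum_{n\in\mathbb Z}\sigma_n\frac{(vy_1q^{n-1},vy_2q^{-n-1})_N}{(uy_1q^n,uy_2q^{-n})_N},\tag{23}$$
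where $\sigma_n$ is the term of index $(n,-n)$ in $\Psi_0(1/\mathbf a,q/\mathbf b;y)$:
$$\sigma_n=\frac{1-\rho q^{2n}}{1-\rho}\,q^n\prod_{j=0}^{r+1}\frac{(y_1/\alpha_j,\beta_j/y_2)_n}{(qy_1/\beta_j,q\alpha_j/y_2)_n}=O(|q|^{|n|}).$$

Multiply (23) by $(f,g)_N\zeta^N/(aq/f,aq/g)_N$ and sum over $N$. By (11) and $(cq^n)_N=(c)_{N+n}/(c)_n$, the last quotient in (23) is
$$O\big(|qw|^{(N+n)^-+(N-n)^--|n|}\big)=O\big(|qw|^{2N^--\mu}\big),\qquad\mu=\min(|N|,|n|).$$
The general term of the double series is therefore
$$O\big(|\zeta|^{\mu}\,|q|^{|n|-\mu}\,|w\zeta|^{|N|-\mu}\big).$$
This is summable, so we may sum over $N$ first.

The sum over $N$ is (K1) with $(b,c,d,e)=(vy_1q^{n-1},vy_2q^{-n-1},f,g)$. Indeed $bc=a/w$, so the argument is $w\zeta$. At $n=0$ its value is the product following $\kappa$ in the first line of (8). By (10), its value for general $n$ is that product times
$$\frac{(qy_1/\beta_0,\ q\alpha_0/y_2,\ qf/uy_2,\ qg/uy_2)_n}{(y_1/\alpha_0,\ \beta_0/y_2,\ uy_1/f,\ uy_1/g)_n}\Big(\frac\zeta q\Big)^n.$$
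Multiplying by $\sigma_n$ cancels the factors with $j=0$ and gives (8). ∎

## 7. Proof of Theorem 6

Away from their poles, the terms of $\Phi_\nu$ are $O(|q|^{\langle k\rangle})$ locally uniformly, for any $w$. By analytic continuation we may assume $|q|<|w|<1$.

Fix $\nu$ and put $u=q\beta_\nu$, $f=\beta_\nu z$ and $g=\beta_\nu/z$. The zeros of $P$ are simple. So as $p\to0$ we can choose the data of Theorem 5 with
$$x\to(q/\beta_j)_{j\ne\nu},\qquad y_1\to\beta_\nu,\qquad y_2\to\beta_0=1/\beta_\nu .$$
The normalization of $y_1y_2$ holds for small $p$, since $uvy_1y_2/aq^2$ lies in $q^{\mathbb Z}$ and tends to $1$. In the limit, $a=\beta_\nu^2/w$ and $\zeta=q/w$.

By (11) and Lemma 7, we may take the limit termwise in (7) and (8). For $N=0$ both series in (7) tend to $1$, so $\kappa\to1$. Thus (8) becomes
$$\Phi_\nu=\frac{(q\beta_\nu^2/w,\ q/w,\ \beta_\nu z^\pm)_\infty}{(q,\ \beta_\nu^2,\ q\beta_\nu z^\pm/w)_\infty}\sum_{n\ge0}\frac{(1-\beta_\nu^2q^{2n})\,U_n(\beta_\nu)}{(1-\beta_\nu q^nz)(1-\beta_\nu q^n/z)},\tag{24}$$
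where
$$U_n(t)=\Big(\frac qw\Big)^n\prod_j\frac{(t/\alpha_j,\beta_jt)_n}{(qt/\beta_j,q\alpha_jt)_n}.$$

Let $G(z)=\prod_j(q\alpha_jz^\pm)_\infty/(\beta_jz^\pm)_\infty$, a meromorphic function of $z+1/z$. By (10), $G(q^nz)=U_n(z)G(z)$. Since $|q/w|<1$, the function $G$ tends to $0$ uniformly on the circles $|z|=c|q|^n$ as $n\to\infty$, for generic $c>0$. The images of these circles are ellipses exhausting the $(z+1/z)$-plane.

By Cauchy's theorem, $G$ is therefore the sum of its principal parts:
$$G(z)=\sum_{\nu=1}^{r+1}C_\nu\sum_{n\ge0}\frac{(1-\beta_\nu^2q^{2n})\,U_n(\beta_\nu)}{(1-\beta_\nu q^nz)(1-\beta_\nu q^n/z)},$$
where
$$C_\nu=\lim_{z\to\beta_\nu}(1-\beta_\nu/z)\,G(z)=\frac{\prod_j(q\alpha_j\beta_\nu^\pm)_\infty}{(q,\beta_\nu^2)_\infty\prod_{j\ne\nu}(\beta_j\beta_\nu^\pm)_\infty}.$$
Substituting (24) proves (9). ∎
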